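\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thmm}{Theorem}

\newcommand{\N}{\mathrm{N}}

\begin{document}

\title{\textbf{A short proof of the isolating matching theorem\\ for equimatchable graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is equimatchable if its maximal matchings all have the same size. Eiben and Kotrb\v{c}\'ik proved that deleting a vertex $v$ and the vertices of a minimal matching isolating $v$ from a $2$-connected factor-critical equimatchable graph leaves $K_{2n}$ or $K_{n,n}$. We give a short, self-contained proof of this theorem. If the remaining graph were disconnected, then switching along at most two alternating paths would cut off two sets of odd size, and the resulting matching could not be extended to a maximum one.
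\end{abstract}

\section{Introduction}
A graph is \emph{equimatchable} if its maximal matchings all have the same size. Sumner \cite{sumner} showed that the only connected equimatchable graphs with a perfect matching are $K_{2n}$ and $K_{n,n}$. Those without a perfect matching were described by Lesk, Plummer, and Pulleyblank \cite{LPP} in terms of the Gallai-Edmonds decomposition. This decomposition is trivial for factor-critical graphs, which therefore call for other tools. Favaron \cite{favaron} treated the factor-critical equimatchable graphs that have a cut of size one or two. Kawarabayashi, Plummer, and Saito \cite{KPS} worked instead with matchings \emph{isolating} a vertex $v$, that is, matchings that cover all neighbours of $v$ but not $v$ itself. They obtained the following statement for $3$-connected planar graphs, and Eiben and Kotrb\v{c}\'ik proved it in general as the main theorem of \cite{EK}.

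\begin{thmm}
If $M$ is a minimal matching isolating a vertex $v$ of a $2$-connected factor-critical equimatchable graph $G$, then $G\setminus(V(M)\cup\{v\})$ is isomorphic to $K_{2n}$ or $K_{n,n}$ for some $n\ge 0$.
\end{thmm}

In \cite{EK} the theorem is used to show that such graphs of genus $g$ have $O(\sqrt g)$ vertices, improving the bound $O(g^{3/2})$ found in \cite{KP} for the $3$-connected case. It was later applied to minimum cuts \cite{EK2} and to the classification of triangle-free equimatchable graphs \cite{BGO}. Both papers quote it from \cite{EK}, and we know of no other proof.

The difficulty is to show that $G\setminus(V(M)\cup\{v\})$ is connected. The argument in \cite{EK} consists of seven claims. Six of them describe how the edges of $M$ can be joined to $v$, to the components, and to one another, and five of these need their own matching and their own contradiction with equimatchability. The seventh examines an extremal path between two components.

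Our proof does without this description. Given a separation of the remaining graph into parts $A$ and $B$, we directly construct a matching that covers one vertex of each part and all outside neighbours of both parts. The construction modifies $M$ next to a single edge leaving a suitable superset of $A$ and next to a single neighbour of $B$. It works in every $2$-connected graph, and equimatchability enters only afterwards, through parity. The exchanges themselves are standard, and those we use appear in essence in Claims 1--6 of \cite{EK}, as does the idea of cutting off odd sets. The saving comes from the choice of where to apply them, and from asking nothing about which vertices are covered away from $A$, $B$, and their neighbours.

Section 2 fixes the notation and recalls Sumner's theorem. Section 3 contains the new proof.

\section{Preliminaries}
Graphs are finite and simple; for background on matchings see \cite{LP}. For a set $X$ of vertices, $\N(X)$ consists of the vertices outside $X$ that have a neighbour in $X$. We write $V(M)$ for the set of vertices covered by a matching $M$. A graph $G$ is \emph{factor-critical} if $G-w$ has a perfect matching for each vertex $w$. Thus in a factor-critical equimatchable graph every maximal matching misses exactly one vertex.

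A matching isolating $v$ is \emph{minimal} if none of its proper subsets isolates $v$. Each edge of such a matching has an endvertex adjacent to $v$, since otherwise it could be omitted.

Given a matching $M$, an \emph{alternating path} is a path that starts at an uncovered vertex, uses edges outside and inside $M$ in turn, and finishes either with an edge of $M$ or at a second uncovered vertex. \emph{Switching} along such a path $P$ replaces $M$ by the symmetric difference of $M$ and $E(P)$. This is again a matching, and the two ends of $P$ are exactly the vertices that change from covered to uncovered or conversely. Vertex-disjoint alternating paths can be switched simultaneously.

Like \cite{EK}, we need the following classical result. We include a standard argument only to keep the paper self-contained.

\begin{theorem}[Sumner \cite{sumner}]\label{thm:sumner}
If every maximal matching of a connected graph $H$ is perfect, then $H$ is isomorphic to $K_{2n}$ or $K_{n,n}$ for some $n$.
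\end{theorem}
\begin{proof}
For a path $wxyz$, extend $\{wx,yz\}$ to a perfect matching and replace these two edges by $xy$. The result misses only $w$ and $z$ and is not maximal, so $wz$ is an edge. By repeated shortening, the ends of every path of odd length are adjacent. Hence if $H$ is bipartite, it is complete bipartite. Otherwise a shortest odd cycle is a triangle; let $K$ be a maximal clique containing it. A vertex outside $K$ with a neighbour in $K$ would reach every other vertex of $K$ by a path of length three, and so would enlarge $K$. Thus $H$ is complete. In both cases the existence of a perfect matching gives the stated form.
\end{proof}

\section{Isolating matchings in 2-connected graphs}
We first construct the matching described in the introduction. The lemma assumes neither equimatchability nor factor-criticality.

\begin{lem}\label{lem:switch}
Let $M$ be a minimal matching isolating a vertex $v$ of a $2$-connected graph $G$. Suppose that the vertices outside $V(M)\cup\{v\}$ are partitioned into nonempty sets $A$ and $B$ with no edge between them. Then some matching of $G$ covers all of $\N(A)\cup\N(B)$, exactly one vertex of $A$, and exactly one vertex of $B$.
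\end{lem}

\begin{proof}
Note that $\N(A)\cup\N(B)\subseteq V(M)$. For $x\in V(M)$, let $x'$ be the vertex matched with $x$ by $M$. If an alternating path joins $A$ to $B$, then switching along it gives the required matching. We may therefore assume that
\begin{equation}\label{eq:star}
\text{no alternating path leads from $A$ to $\N(B)$, or from $B$ to $\N(A)$,}\tag{$*$}
\end{equation}
since one more edge would extend such a path to one joining $A$ and $B$.

\smallskip\noindent\emph{A path from $A$.}
Let $U$ be the set of vertices covered by those edges of $M$ that have both ends in $\N(A)$. Each $u\in U$ is the end of an alternating path $au'u$ with $a\in A$, so $U\cap\N(B)=\emptyset$ by \eqref{eq:star}. As $G-v$ is connected, it has an edge $ux$ with $u\in A\cup U$ and $x\notin A\cup U$; choose one with $u\in A$ if possible. No edge joins $A\cup U$ to $B$, so $x\in V(M)\setminus U$, and hence $x'\notin U$. Moreover, $x'\notin\N(A)$: otherwise a choice with $u\in A$ was possible, so both $x$ and $x'$ lie in $\N(A)$, contrary to $x\notin U$. Put
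\[
P=uxx'\ \text{ if } u\in A, \qquad P=au'uxx'\ \text{ if } u\in U,
\]
where $a\in A$ is a neighbour of $u'$. This path is alternating, so \eqref{eq:star} gives $x'\notin\N(B)$ as well.

\smallskip\noindent\emph{A path from $B$.}
As $G-x$ is connected, there is a vertex $y\ne x$ in $\N(B)$. We have seen that $\N(B)$ avoids $U\cup\{x'\}$, so the edge $yy'$ is disjoint from $P$. By \eqref{eq:star}, $y'\notin\N(A)$. If $y'\in\N(B)$, then the roles of $y$ and $y'$ are symmetric, and by the minimality of $M$ we may assume that $y'$ is adjacent to $v$. Let $b\in B$ be a neighbour of $y$ and put
\[
Q=byy'\ \text{ if } y'\notin\N(B), \qquad Q=byy'v\ \text{ if } y'\in\N(B).
\]

Now switch along the disjoint alternating paths $P$ and $Q$. The new matching covers exactly one vertex of $A$ and exactly one of $B$. The only vertices of $V(M)$ that it misses are $x'$ and, when $Q=byy'$, the vertex $y'$. These lie outside $\N(A)\cup\N(B)$.
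\end{proof}

The theorem now follows by parity. The opening observation of the proof is well known; see \cite{KPS,KP,EK}.

\begin{theorem}[Eiben and Kotrb\v{c}\'ik \cite{EK}]\label{thm:main}
If $M$ is a minimal matching isolating a vertex $v$ of a $2$-connected factor-critical equimatchable graph $G$, then $H=G\setminus(V(M)\cup\{v\})$ is isomorphic to $K_{2n}$ or $K_{n,n}$ for some $n\ge 0$.
\end{theorem}

\begin{proof}
Adding $M$ to a maximal matching of $H$ gives a maximal matching of $G$, which misses $v$ and hence no other vertex. So every maximal matching of $H$ is perfect. The empty graph is the case $n=0$, and by Theorem~\ref{thm:sumner} it remains to show that $H$ has at most one component.

Suppose otherwise. Let $A$ be the vertex set of one component and let $B=V(H)\setminus A$. Both sets have even size, because $H$ has a perfect matching. Extend the matching given by Lemma~\ref{lem:switch} to a maximal matching of $G$. Since $\N(A)$ was already covered, every added edge that meets $A$ lies within $A$. Thus an odd number of vertices of $A$ are covered, and some vertex of $A$ is missed. The same holds for $B$. A maximal matching of $G$ therefore misses at least two vertices, a contradiction.
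\end{proof}

We used $2$-connectivity only through the connectedness of $G-v$ and of $G-x$, and neither use can be dropped. For the first, take two disjoint copies of $K_4$, let $M$ consist of one edge from each, and join a new vertex $v$ to the four vertices of $V(M)$. Here $v$ is the only cut-vertex. For the second, take three triangles sharing a single vertex $x$, let $vxx'$ be one of them, and let $M=\{xx'\}$. Here $x$ is the only cut-vertex. Both graphs belong to Favaron's family \cite{favaron} of factor-critical equimatchable graphs, and in both $H$ consists of two disjoint edges.

\end{document}
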